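\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\disc}{\mathrm{disc}\,}
\newcommand{\sub}{\mathrm{sub}}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}

\begin{center}
{\Large\bf PION MASS EFFECTS AT TWO LOOPS\\[2mm]
IN DECAYS OF TAUS INTO THREE PIONS}\\[8mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\bf Abstract}
\end{center}
\begin{quotation}
\noindent
We calculate the hadronic current of $\tau\to3\pi\nu_\tau$ to two loops in
two-flavour chiral perturbation theory with massive pions. The scalar and the
spin-1 form factors, so far known to one loop, are given as convergent
integrals of elementary functions plus a real polynomial. They contain the
three-pion cut in $Q^2$, which first appears at this order. The result passes
the tests imposed by three soft-pion theorems. After matching to $\pi\pi$
scattering and to the pion form factors, at most eight new constants remain,
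four of them in the scalar form factor. The structure functions $W_E$, $W_{SC}$
and $W_{SE}$ do not depend on these constants.
\end{quotation}

\section{Introduction}

The subject of this paper is the spin-0 amplitude which the pion mass induces
in $\tau\to3\pi\nu_\tau$, together with the spin-1 amplitude with which it
interferes. Decker, Finkemeier and Mirkes \cite{DFM} obtained the scalar form
factor $F_S$ from the tree graphs of the massive chiral Lagrangian and
continued it to higher energies with Breit-Wigner factors. They found that it
is invisible in the rate, but that it shows up in the angular distributions of
\cite{KM} at small hadronic mass $Q^2$. Such distributions were also proposed
as a measure of the light quark masses \cite{SFK}.

At small $Q^2$ one can do without a model and use chiral perturbation theory
\cite{GL}. Colangelo, Finkemeier and Urech \cite{CFU} calculated the current to
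one loop. Girlanda and Stern \cite{GS} extended this to the generalized chiral
counting and predicted an azimuthal asymmetry of $(17\pm3)\%$ below
$Q^2=0.35\,\mbox{GeV}^2$ in the standard case. Later work on the decay has
refined the resonance description \cite{res}. To our knowledge the chiral
expansion of the current has remained at one loop. At that order only one pair
of pions rescatters, the form factors have no cut in $Q^2$, and four of the
nine structure functions are known only to their first non-vanishing term.

Two-loop results exist for related processes: $\pi\pi$ scattering
\cite{KMSF,BCEGS}, the pion form factors \cite{FF,CFU}, and, with three
flavours, $\eta\to3\pi$ \cite{BG} and $K_{l4}$ decays \cite{Kl4}. The closest
to our problem is the work of Kampf, Knecht, Novotn\'y and Zdr\'ahal
\cite{KKNZ}, who construct the two-loop amplitudes for $K,\eta\to3\pi$ by
iterating two-body unitarity. For a decaying particle of fixed mass this leaves
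only subtraction constants open. In $\tau$ decays, however, $Q^2$ is a
variable, and these constants become unknown complex functions of $Q^2$ with a
three-pion cut.

Here we determine the full dependence on $Q^2$ and on the Dalitz variables at
two loops, for spin 0 and spin 1, up to a real polynomial. We borrow two known
techniques: the iteration of two-body unitarity \cite{SSF,KMSF,KKNZ}, and the
use of a dispersion integral for a bubble inside a two-loop graph
\cite{BCEGS,GaSa}.

Sec.~2 defines the amplitudes, and Sec.~3 puts the one-loop current into a form
common to both spins. The two-loop graphs are reduced in Sec.~4. In Sec.~5 we
compute the remaining three-pion cut and arrive at the main result,
Eqn.~(\ref{main}). Sec.~6 checks it against the low energy theorems and uses
them to constrain the polynomial. Sec.~7 treats the structure functions, and
Sec.~8 contains the conclusions.

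\section{Hadronic Current and Isospin Amplitudes}

We work in the isospin limit, where only the axial current contributes. Momenta
are measured in units of the physical pion mass, and the expansion parameter is
$\zeta=M_\pi^2/(16\pi^2F_\pi^2)$ with $F_\pi\simeq93$~MeV. For pion momenta
$p_1,p_2,p_3$ we write
\begin{gather}
Q=p_1+p_2+p_3,\qquad z=Q^2,\qquad s_i=(Q-p_i)^2,\qquad s_1+s_2+s_3=z+3,
\nonumber\\
P=p_1+p_2,\qquad r=p_1-p_2,\qquad s=s_3,\qquad D=s_1-s_2=-2Q\cdot r .
\end{gather}
The matrix element of the current with isospin index $i$ is proportional to
\begin{equation}
\delta^{i_1i_2}\delta^{i_3i}J^\mu(12;3)+\delta^{i_2i_3}\delta^{i_1i}J^\mu(23;1)
+\delta^{i_1i_3}\delta^{i_2i}J^\mu(13;2).
\end{equation}
We normalize $J^\mu\equiv J^\mu(12;3)$ to be the current for
$\pi^0\pi^0\pi^-$. The current for $\pi^-\pi^-\pi^+$ is then
$-J^\mu(23;1)-J^\mu(13;2)$, up to a phase convention. The form factors are
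defined by
\begin{equation}
J^\mu=\big[F_1(p_1-p_3)_\nu+F_2(p_2-p_3)_\nu\big]
\Big(g^{\mu\nu}-\frac{Q^\mu Q^\nu}{z}\Big)+F_SQ^\mu .
\end{equation}

With $C=2\sqrt2/(3F_\pi)$ we introduce a transverse and a longitudinal
amplitude,
\begin{equation}
e\cdot J=-3C\,\A_T\quad(e\cdot Q=0),\qquad
Q\cdot J=\frac{3C}{2}\,\frac{\A_L}{1-z}.
\end{equation}
Writing $\A_T=G_+\,e\cdot p_3+G_-\,e\cdot r$, one has
\begin{equation}
F_{1,2}=C\,(G_+\mp3G_-),\qquad F_S=\frac{3C}{2}\,\frac{\A_L}{z(1-z)} .
\label{ff}
\end{equation}
Both cases can be treated at once. In case $L$ we put $e=-2Q$, and in both
cases we define
\begin{equation}
h=-\tfrac12\,e\cdot Q,\qquad v(p)=h+e\cdot p,\qquad v_i=v(p_i),\qquad
w=v_1-v_2 .
\end{equation}
Then $v_1+v_2+v_3=h$. In case $T$ we have $h=0$. In case $L$ we have $h=z$,
$v_i=s_i-1$ and $w=D$. At $z=1$, $\A_L$ is the $\pi\pi$ scattering amplitude in
units of $M_\pi^2/F_\pi^2$. A superscript $\circ$ will mean ``case $L$ at
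$z=1$''.

The amplitudes in which the pair $(12)$ has isospin $I$ are
\begin{equation}
\A^{2,1}=\A(23;1)\pm\A(13;2),\qquad \A^0=3\A(12;3)+\A^2 .
\end{equation}
Let $U_I(12|3)$ be contributions to $\A^I$ from the rescattering of this pair,
with $U_0,U_2$ even and $U_1$ odd under $1\leftrightarrow2$. The three pairs
together contribute to $\A(12;3)$ the crossing sum
\begin{equation}
\Cr[U]=\tfrac13(U_0-U_2)(12|3)+\tfrac12(U_2+U_1)(32|1)
+\tfrac12(U_2+U_1)(31|2).
\label{cr}
\end{equation}

\section{The Chiral Expansion to One Loop}

We parametrize the chiral field as $\sqrt{1-\phi}+i\vec\tau\cdot\vec\pi$ with
$\phi=\vec\pi^{\,2}$. With the factors of $F_\pi$ scaled out, the lowest order
Lagrangian is
\begin{equation}
{\cal L}^{(2)}=\tfrac12(\partial\vec\pi)^2+\frac{(\partial\phi)^2}{8(1-\phi)}
+\sqrt{1-\phi}.
\end{equation}
Its four- and six-pion vertices, on or off shell, are sums over pairings of the
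legs:
\begin{equation}
V_4=\sum_{3}\delta\delta\;(s_{12}-1),\qquad
V_6=\sum_{15}\delta\delta\delta\;(s_{12}+s_{34}+s_{56}-3).
\label{vert}
\end{equation}
Here each $\delta$ joins the isospin indices of a pair, and $s_{ij}$ is the
squared momentum of the pair.

At this order the divergence of the axial current is linear in $\vec\pi$, so
$\A_L$ is the four-pion amplitude with one leg off shell. A transverse axial
field $\vec a_\mu$ couples to
$(\phi+\phi^2/4+\dots)\,\vec a_\mu\cdot\partial^\mu\vec\pi$. In both cases the
vertex at which the source creates three pions is therefore
\begin{equation}
\delta^{i_1i_2}\delta^{i_3i}\,v(k_3)+\mbox{two permutations},
\label{src}
\end{equation}
up to terms proportional to $k_j^2-1$.

We expand $\A=\A^{(0)}+\zeta\A^{(1)}+\zeta^2\A^{(2)}$. The tree amplitude is
$\A^{(0)}=v_3$.\footnote{For $\pi^-\pi^-\pi^+$ this reproduces the chiral
current of \cite{DFM}. For $\pi^0\pi^0\pi^-$ it agrees with \cite{CFU,GS} and
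corresponds to $X^{(123)}=-m_\pi^2$; Tab.~1 of the preprint \cite{DFM} has the
opposite sign.} Its isospin components, and the $S$-waves of tree level
$\pi\pi$ scattering, are
\begin{equation}
f_0=h+2v_3,\quad f_2=h-v_3,\quad f_1=w;\qquad \tau_0=2s-1,\quad\tau_2=2-s .
\end{equation}

The one-loop current is given in Eqns.~(41)--(45) of \cite{CFU}. We use the
bubble function
\begin{equation}
j(s)=s\int_4^\infty\frac{d\sigma\,\rho(\sigma)}{\sigma(\sigma-s)},\qquad
\rho(\sigma)=\sqrt{1-4/\sigma},
\end{equation}
and shift the constants $\bar l_i$ of \cite{GL}:
\begin{equation}
\ell_1=\bar l_1-\tfrac43,\quad\ell_2=\bar l_2-\tfrac56,\quad
\ell_{3,4}=\bar l_{3,4}-1,\quad
\ell_*=\begin{cases}6\ell_4&(L)\\ \bar l_6-\frac13&(T).\end{cases}
\end{equation}
Contracting the result of \cite{CFU} with $e$ or $Q$ gives
$\A^{(1)}=\Cr[U^{(1)}]+\Pi$, where
\begin{align}
U^{(1)}_{0,2}&=\tfrac12\tau_If_I\,j(s),\qquad
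U^{(1)}_1=\tfrac16(s-4)\,w\,j(s),\nonumber\\
6\Pi&=v_3A(s)+hB(s)+\ell_2Dw,\label{one}\\
A(s)&=2\ell_1(s-2)+\ell_2(s-z+1)+6\ell_4+\ell_*z,\nonumber\\
B(s)&=-2\ell_1(s-2)+\ell_2(s-z+1)-3\ell_3 .\nonumber
\end{align}

We shall need the $S$- and $P$-waves of $\Pi$. Put $s_{1,2}=\bar s\pm D/2$ and
$v_{1,2}=\bar v\pm w/2$, so that $\bar s=(z+3-s)/2$ and $\bar v=(h-v_3)/2$. The
average of $r^\mu r^\nu$ over directions is
$-\frac13(s-4)(g^{\mu\nu}-P^\mu P^\nu/s)$. Hence the average of $Dw$ is
\begin{equation}
\Xi=\frac{s-4}{3s}\big[(s+z-1)(h+v_3)-4sh\big],
\end{equation}
and the partial waves are
\begin{align}
\Pi_2&=\tfrac13\big[\bar vA(\bar s)+hB(\bar s)+\ell_2(\bar s-s)(\bar v-v_3)
+\tfrac12(\ell_1+\ell_2)\,\Xi\big],\nonumber\\
\Pi_0&=\Pi_2+\tfrac12\big[v_3A(s)+hB(s)+\ell_2\,\Xi\big],\label{pw}\\
\Pi_1&=\tfrac16\big\{w\,[A(\bar s)+\ell_2(s-\bar s)]
+(\ell_2-\ell_1)(h+v_3)D\big\}.\nonumber
\end{align}

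We also need the bubbles of the crossed channels. The bubble of the pair $(23)$
contributes $a\,j(s_1)$, $(b+c)\,j(s_1)$ and $(b-c)\,j(s_1)$ to $\A(23;1)$,
$\A(12;3)$ and $\A(13;2)$, respectively. With $\sigma=s_1$ and $v=v_1$,
\begin{equation}
a=\frac{(\sigma-1)h+\sigma v}{2},\quad b=\frac{(2-\sigma)(h-v)}{4},\quad
c=\frac{(\sigma-4)(2v_3+v-h)}{12}.
\label{abc}
\end{equation}
Its contribution to $\A^I$ is $N_I(s_1,v_1)\,j(s_1)$, where
\begin{align}
N_0&=a+4b+2c=\tfrac16\big[2(5\sigma-8)v+2(\sigma-4)v_3+(13-4\sigma)h\big],
\nonumber\\
N_2&=a+b-c=\tfrac16\big[(4\sigma-1)v-(\sigma-4)v_3+2(\sigma-1)h\big],
\label{N}\\
N_1&=a-b+c=\tfrac16\big[(2\sigma+1)v+(\sigma-4)v_3+4(\sigma-1)h\big].\nonumber
\end{align}

\section{Rescattering at Two Loops}

Counting the source as a leg, a two-loop graph from ${\cal L}^{(2)}$ has one
vertex with eight legs, or one with four and one with six, or three with four.
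All contributions of order $\zeta^2$ thus fall into three classes:
\begin{itemize}
\item[(a)] Polynomials, single bubbles, and products of two bubbles in the same
channel, with polynomial numerators. We call such terms \emph{factorizable}.
They include all graphs with tadpoles or with vertices of higher order. They
also include the sunset graphs whose external momentum is one of the $p_i$,
since these are polynomials.
\item[(b)] Fish graphs. These have three four-leg vertices, two of which are
joined by a bubble.
\item[(c)] Sunset graphs with external momentum $Q$.
\end{itemize}
We use dimensional regularization. Factorizable terms are set aside whenever
they occur, and are restored at the end by unitarity.

Consider first the fish graph in which the source is attached to the bubble.
The source creates pions $k_1,k_2,k$. The pair $(k_1,k_2)$, of total momentum
$K=Q-k$, scatters into $(p_3,q)$ with $q=P-k$. Then $(k,q)$ scatters into
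$(p_1,p_2)$. We write the bubble as
$\int d\sigma\,\rho(\sigma)/(\sigma-K^2)$. In the numerator we may put
$k_1^2=k_2^2=k^2=1$ and $K^2=\sigma$, because each difference cancels a
propagator and leaves a factorizable term.

The quantity $\kappa=q^2-1$ must be kept. By (\ref{vert}), an off-shell leg $q$
changes the $S$-wave vertices from $\tau_I$ to $\tau_I+\kappa$. The $P$-wave
part of the bubble contains the projector orthogonal to $K$, and so it is
proportional to
\[
e\cdot(p_3-q)-\frac{e\cdot K\;K\cdot(p_3-q)}{\sigma}
=2v_3+v-h-\kappa\,\frac{h+v}{\sigma},\qquad v=v(k).
\]
The bubble therefore supplies the numerator $N_I(\sigma,v)+\kappa N_I'$. Here
$N_I'$ is formed as in (\ref{N}) from
\begin{equation}
a'=\frac v2,\qquad b'=\frac{h-v}{4},\qquad
c'=-\frac{(\sigma-4)(h+v)}{12\sigma}.
\end{equation}
The last vertex is $\tau_I(s)+\kappa$ for $I=0,2$ and $-2k\cdot r$ for $I=1$.
Terms with a factor $\kappa$ cancel the propagator $1/(1-q^2)$. They have no
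cut in $s$, and we return to them in Sec.~5.

The terms without $\kappa$ are one-loop triangles,
\begin{equation}
\int d\sigma\,\rho(\sigma)\int\frac{d^4k}{i\pi^2}\,
\frac{N_I(\sigma,v(k))\times\{\tau_I\ \mbox{or}\ -2k\cdot r\}}
{(1-k^2)(1-q^2)(\sigma-K^2)} .
\label{tri}
\end{equation}
We give the three denominators the Feynman parameters $(1-\xi)y$,
$(1-\xi)(1-y)$ and $\xi$. This leads to the measure $(1-\xi)\,d\xi\,dy$ and the
denominator
\begin{gather}
\Delta=m_0+(\sigma-m_0-m_1)\xi+m_1\xi^2,\nonumber\\
m_0=1-y(1-y)s,\qquad m_1=m_0+y(z-1).
\end{gather}
The shift $k=l+(1-\xi)(1-y)P+\xi Q$ turns $-2k\cdot r$ into $\xi D-2l\cdot r$.
It turns $v(k)$ into $\hat v+e\cdot l$, where
\begin{equation}
\hat v=h(1-2\xi)-(1-\xi)(1-y)(h+v_3).
\end{equation}
A numerator $l^\mu l^\nu$ gives $\frac12g^{\mu\nu}\ln\Delta$ in place of
$1/\Delta$, up to a constant. The logarithm can be integrated by parts:
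\begin{equation}
\int_0^1d\xi\,(1-\xi)\ln\Delta=\frac{\ln\sigma}{2}-\frac34
+\int_0^1d\xi\,\frac{(2-\xi)(m_0-m_1\xi^2)}{2\Delta}.
\end{equation}

The $\sigma$ integral in (\ref{tri}) diverges. For a function of $\sigma$, let
$[\dots]_\sub$ denote the removal of all terms $\sigma^n$ and
$\sigma^n\ln\sigma$ with $n\ge-1$ from its expansion at large $\sigma$. Only
the four elementary integrals $g_n=\int_0^1d\xi\,\xi^n/\Delta$,
$n=0,\dots,3$, occur, multiplied by $1$ or $\sigma$. Explicitly,
\begin{equation}
[g_n]_\sub=g_n-\frac{g_n^{(1)}}{\sigma},\qquad
[\sigma g_n]_\sub=\sigma g_n-g_n^{(1)}-\frac{g_n^{(2)}}{\sigma}.
\end{equation}
The coefficients follow by expanding $1/\Delta$ to first order in its term
$m_1\xi^2$. With $\Lambda=\ln(\sigma/m_0)$ they are
\begin{equation}
\begin{array}{c|cccc}
n&0&1&2&3\\ \hline
g_n^{(1)}&\Lambda&1&1/2&1/3\\[1mm]
g_n^{(2)}&(m_0+m_1)\Lambda-2m_1\;&\;m_0(1-\Lambda)+\frac{m_1}{2}\;&
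\;\frac{m_1}{6}-\frac{m_0}{2}\;&\;\frac{m_1}{12}-\frac{m_0}{6}
\end{array}
\end{equation}

The removed terms are factorizable. Indeed, in $d$ dimensions the large mass
expansion of a triangle has two parts. Expanding $1/(\sigma-K^2)$ under the
integral gives bubbles in $s$ with polynomial numerators. Expanding in the
external momenta gives polynomials. Each term carries a power of $\sigma$,
whose integral is a constant meromorphic in $d$.

What remains falls like $\ln\sigma/\sigma^2$ and can be taken at $d=4$. It
equals $\tau_IH_I$ for $I=0,2$ and $H_1$ for $I=1$, where
\begin{align}
H_{0,2}&=\int_4^\infty\!d\sigma\,\rho(\sigma)\int_0^1\!dy
\left[\int_0^1\frac{d\xi}{\Delta}\,(1-\xi)\,N_{0,2}(\sigma,\hat v)\right]_\sub,
\label{H}\\
H_1&=\int_4^\infty\!d\sigma\,\rho(\sigma)\int_0^1\!dy
\bigg[\int_0^1\frac{d\xi}{\Delta}\Big\{D\,\xi(1-\xi)\,N_1(\sigma,\hat v)
\nonumber\\
&\hspace{42mm}-\frac{w}{12}(2\sigma+1)(2-\xi)(m_0-m_1\xi^2)\Big\}\bigg]_\sub .
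\nonumber
\end{align}
In the decay region one uses the Feynman prescription $\Delta-i0$, $m_0-i0$.

In the other fish graph the source sits at the vertex opposite to the bubble.
Both external legs of the bubble are then on shell, and the terms proportional
to $k^2-1$ or $q^2-1$ are polynomials. The integral is (\ref{tri}) at $z=1$,
with the source vertex in place of the last vertex. Up to factorizable terms it
gives $f_IH_I^\circ$ for $I=0,2$ and $wH_1^\circ/D$ for $I=1$. The ratio
$H_1^\circ/D$ depends on $s$ only.

We now restore the factorizable terms. Take $z\le1$ and $s>4$, and let $\disc$
be the discontinuity in $s$ divided by $2i$. Two-body unitarity is exact at
this order and reads
\begin{equation}
\disc\A^I=\tfrac12\,\pi\rho(s)\,\zeta\;\overline{(\A^{I\circ})^*\,\A^I},
\label{unit}
\end{equation}
where the bar is the average over the direction of the intermediate pions. Only
$S$- and $P$-waves enter, since the tree amplitudes contain no others.

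Cutting the lines $k$ and $q$ in (\ref{tri}) and using
\[
\left[\frac{\sigma^n}{\sigma-K^2}\right]_\sub
=\frac{(K^2)^{n+1}}{\sigma(\sigma-K^2)},
\]
we see that the $\sigma$ integral rebuilds $j(K^2)$. Thus
\begin{equation}
\disc H_I=\pi\rho(s)\,\overline{N_I(K^2,v(k))\,j(K^2)},
\end{equation}
with an extra factor $-2k\cdot r$ under the bar for $I=1$. The fish terms
therefore account exactly for the crossed-channel bubbles on the right of
(\ref{unit}). The rest of (\ref{unit}) comes from $U^{(1)}_I$ and $\Pi_I$. The
whole of (\ref{unit}) at order $\zeta^2$ is then the discontinuity of
\begin{align}
U^{(2)}_{0,2}&=\tfrac14\tau_I^2f_I\,j^2
+\tfrac12\big(\tau_I\Pi_I+f_I\Pi_I^\circ\big)\,j+\tau_IH_I+f_IH_I^\circ,
\label{U2}\\
U^{(2)}_1&=\frac{(s-4)^2}{36}\,w\,j^2
+\frac{s-4}{6}\Big(\Pi_1+\frac wD\,\Pi_1^\circ\Big)j+H_1+\frac wD\,H_1^\circ,
\nonumber
\end{align}
where $j=j(s)$. The pole of $\Xi$ at $s=0$ is cancelled by the zero of $j$.

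The sum of all factorizable terms is, in each channel, analytic in the pair
invariant apart from the cut $[4,\infty)$, and polynomial in the other
variables, including $z$. It has the same discontinuities as the $j$ and $j^2$
terms of $\Cr[U^{(2)}]$. The difference has no singularity and grows no faster
than chiral power counting allows, up to logarithms. It is therefore a
polynomial of chiral order $p^6$ in $\A_L$ and $p^5$ in $\A_T$, and this holds
for all $z$.

\section{The Three-Pion Cut}

It remains to find the graphs (c) and the $\kappa$ terms of the first fish
graph. All of them have the form
\begin{equation}
\int d\sigma\,\rho(\sigma)\int\frac{d^4k}{i\pi^2}\,
\frac{R}{(1-k^2)(\sigma-K^2)} .
\label{sun}
\end{equation}
Such an integral is a sum of polynomials in the $p_i$ times functions of $z$
which are analytic apart from the cut $z\ge9$. Up to a polynomial it is
determined by its discontinuity in $z$.

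Put $X=\sigma-1-z/3$ and $\lambda=\sigma^2-2\sigma(z+1)+(z-1)^2$, and define
\begin{equation}
\Phi_n(z)=\frac1z\int_4^{(\sqrt z-1)^2}d\sigma\,\rho(\sigma)\,\sqrt\lambda\;X^n,
\qquad V=\Phi_2/\Phi_0 .
\end{equation}
The absorptive part of (\ref{sun}) is $\pi\Phi_0\langle R\rangle$, where
$\langle\dots\rangle$ is the normalized average over the phase space of the
three intermediate pions.

The values of $X$ for the three pairs add up to zero. By symmetry,
$\langle X\rangle=0$ and $\langle X^2\rangle=V$, and the mean square of the
difference of two pair invariants is $3V$. At fixed $\sigma$, the latter mean
square for the other two pairs is $(\sigma-4)\lambda/(3\sigma)$. Hence
$\langle(\sigma-4)\lambda/\sigma\rangle=9V$, and we obtain
\begin{equation}
\Big\langle\frac{\sigma-4}{\sigma}\Big\rangle
=\frac{72V+(z-9)(5z+3)}{9(z-1)^2},\qquad
\langle\lambda\rangle=V+\frac{4z(z-9)}{9}.
\label{mom}
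\end{equation}

There are three contributions to $R$. From the fish graph we get
$R_{\rm f}=\Cr[R_I]$, with
\begin{equation}
R_{0,2}=-N_I-(\tau_I+s-2k\cdot P)N_I',\qquad R_1=2(k\cdot r)N_1' .
\end{equation}

In the sunset graphs the symmetry factor $1/6$ allows us to replace (\ref{src})
by $\frac12\delta^{i_1i_2}\delta^{i_3i}v(k)$. Five of the pairings in $V_6$
then contribute to $\A(12;3)$. Averaging over the pair, $k_{1,2}\to K/2$, they
give
\[
3(s+\sigma-1-2k\cdot p_3)+(2s+z+1-\sigma-2K\cdot p_3)
+(6-4k\cdot p_3-2K\cdot P).
\]
The first bracket is the pairing $(k_1k_2)(kp_3)(p_1p_2)$. The second is the
sum of the two other pairings which contain $(p_1p_2)$. The third is the sum of
the two pairings which join $k_1,k_2$ to $p_1,p_2$. With $2K\cdot Q=z+\sigma-1$
we find
\begin{equation}
R_6=\tfrac12\,v(k)\,(5s+\sigma+5-10\,k\cdot p_3).
\end{equation}

In case $L$ the three pions can also annihilate into a virtual pion. The self
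energy is subtracted on shell, so it produces no pole at $z=1$. It gives
\begin{equation}
R_\Sigma=-\frac{s-1}{z-1}\;\frac{(\sigma-1)(2\sigma+z-2)}{2}.
\end{equation}

Let us take case $T$ first. On averaging over the direction of $k$, $v(k)$
vanishes and $v(k)\,k\cdot p$ becomes $-\lambda\,e\cdot p/(12z)$. The term $c'$
cancels in the crossing sum, and
\[
R_{\rm f}\to-v_3\Big[\frac{\sigma-4}{4}+\frac{\lambda}{4z}\Big],\qquad
R_6\to\frac{5\lambda}{12z}\,v_3 .
\]
By (\ref{mom}) the total is $\langle R\rangle=v_3R_T$, with
\begin{equation}
R_T=\frac{V}{6z}-\frac{z-9}{108}.
\label{RT}
\end{equation}

In case $L$ we have $v(k)=\sigma-1$ on the cut. The average over directions
replaces $k$ by $\epsilon Q$, where $\epsilon=\frac13-X/(2z)$. With
$Y=s-1-z/3$ the crossing sum becomes
\begin{align}
R_{\rm f}\to{}&-a-2b-2a'-4b'-\tfrac14(\sigma-4)Y-(s-1)N_0'\nonumber\\
&+2\epsilon\Big[\Big(\frac{2z}{3}-Y\Big)a'+\Big(\frac{4z}{3}+Y\Big)b'\Big].
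\end{align}
The averages which occur here are
\begin{gather*}
\langle a+2b\rangle=\frac{z^2}{9}+\frac z2+V,\qquad
\langle a'\rangle=\langle b'\rangle=\frac z6,\qquad
\langle c'\rangle=-\frac{2\,[9V+z(z-9)]}{27(z-1)},\\
\langle\epsilon a'\rangle=\frac{z}{18}-\frac{V}{4z},\qquad
\langle\epsilon b'\rangle=\frac{z}{18}+\frac{V}{8z}.
\end{gather*}
The three contributions are therefore
\begin{align}
\langle R_{\rm f}\rangle&=\frac{z^2}{9}-\frac{3z}{2}-V
+Y\Big[\frac{3V}{4z}-\frac{z-9}{12}\Big]
-(s-1)\Big[\frac{5z}{6}+2\langle c'\rangle\Big],\nonumber\\
\langle R_6\rangle&=\frac{4z^2}{27}+\frac{11z}{6}+\frac{4V}{3}
+Y\Big[\frac{10z}{9}-\frac{5V}{4z}\Big],\\
\langle R_\Sigma\rangle&=-\frac{s-1}{z-1}\Big[V+\frac{5z^2}{18}\Big].\nonumber
\end{align}
Their sum is $(s-1)R_a+R_b$, where
\begin{equation}
R_a=\frac{1}{z-1}\Big[\frac{7z^2-84z-81}{108}+\frac{(3-z)V}{6z}\Big],\qquad
R_b=\frac V2-\frac{z(z-1)}{12}.
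\label{RL}
\end{equation}

For large $z$ one has $\Phi_0\to z/2$ and $V\to z^2/18$. The following
dispersion integrals thus converge, and their subtraction terms are of the
chiral order allowed:
\begin{align}
S_{T,a}(z)&=z^3\int_9^\infty\frac{dz'\,\Phi_0(z')\,R_{T,a}(z')}
{z'^3\,(z'-z-i0)},\nonumber\\
S_b(z)&=z^4\int_9^\infty\frac{dz'\,\Phi_0(z')\,R_b(z')}{z'^4\,(z'-z-i0)}.
\label{S}
\end{align}

All graphs have now been accounted for. The two-loop current is
\begin{equation}
\boxed{\begin{aligned}
\A_T^{(2)}&=\Cr[U^{(2)}]+v_3\,S_T(z)+{\cal P}_T,\\
\A_L^{(2)}&=\Cr[U^{(2)}]+(s-1)\,S_a(z)+S_b(z)+{\cal P}_L .
\end{aligned}}
\label{main}
\end{equation}
Here $U^{(2)}$ is given by (\ref{U2}), (\ref{pw}) and (\ref{H}), evaluated for
the respective case, and the form factors follow from (\ref{ff}). The
polynomials ${\cal P}_T$ and ${\cal P}_L$ are symmetric under
$1\leftrightarrow2$. They are real, because for $z\le1$ and $s_i<4$ the
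amplitude and all other terms in (\ref{main}) are real.

\section{Low Energy Theorems}

The current has no pole at $z=0$. This requires that $\A_L$ at $z=0$ equal
$\A_T$ evaluated with $e=-2Q$. The two expressions for $U^{(2)}$ coincide
there, and the functions (\ref{S}) vanish. So the condition applies to the
polynomials alone, and its general solution is
\begin{align}
{\cal P}_{T,L}&=v_3(\alpha_1+\alpha_2s+\alpha_3s^2+\alpha_4D^2)
+wD(\alpha_5+\alpha_6s)+z\,{\cal P}'_{T,L},\nonumber\\
{\cal P}'_T&=v_3(\alpha_7+\alpha_8s+\alpha_9z)+\alpha_{10}\,wD,\label{pol}\\
{\cal P}'_L&=\beta_1+\beta_2s+\beta_3z+\beta_4s^2+\beta_5sz+\beta_6z^2
+\beta_7D^2 .\nonumber
\end{align}

At $z=1$, $\A_L$ must equal the two-loop $\pi\pi$ amplitude \cite{KMSF,BCEGS}.
The cuts agree by (\ref{unit}). Comparing the coefficients of $1$, $s$, $s^2$,
$D^2$, $s^3$ and $sD^2$ fixes the six combinations
\begin{gather}
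\beta_1+\beta_3+\beta_6-\alpha_1,\qquad\alpha_1-\alpha_2+\beta_2+\beta_5,\qquad
\alpha_2-\alpha_3+\beta_4,\nonumber\\
\alpha_5-\alpha_4+\beta_7,\qquad\alpha_3,\qquad\alpha_4+\alpha_6 .
\label{six}
\end{gather}

Next we take the chiral limit and let $p_3\to0$, so that $s_3=z$ and
$s_1=s_2=0$. The axial charge rotates the pseudoscalar density into the scalar
density and the axial current into the vector current. $G$-parity forbids pole
terms on the pion lines. The standard soft-pion theorems then state that
\begin{equation}
\A_L(12;3)=z\,\Gamma(z),\qquad\A_L(23;1)=0,\qquad\A_T(23;1)=v_1F_V(z).
\label{soft}
\end{equation}
Here $\Gamma$ and $F_V$ are the scalar and vector form factors of the pion,
both normalized to one at the origin. We have not used (\ref{soft}) so far. At
the soft point the cuts in $s$ and in $z$ coincide, so these relations test
Secs.~4 and 5 against each other.

At one loop, (\ref{one}) gives $\Gamma^{(1)}=z(j+\ell_4)$ and
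$F_V^{(1)}=z(j+\ell_*)/6$ in this limit, in agreement with \cite{GL}. The
argument of Sec.~4, applied to a source of two pions, gives the two-loop form
factors \cite{FF} up to polynomials:
\begin{align*}
\Gamma^{(2)}&=z^2j^2+\tfrac12(2\ell_4z^2+\Pi_0^\circ)\,j+H_0^\circ,\\
F_V^{(2)}&=\frac{z^2j^2}{36}
+\frac z6\Big(\frac{\ell_*z}{6}+\frac{\Pi_1^\circ}{D}\Big)j+\frac{H_1^\circ}{D}.
\end{align*}
At the soft point one has $f_0=3z$, $\Pi_0=3\ell_4z^2$ and $f_2=\Pi_2=0$ in
case $L$, and $\Pi_1=w\ell_*z/6$ in case $T$. Hence the terms of (\ref{U2})
other than $\tau_IH_I$ and $H_1$ already reproduce the right-hand sides of
(\ref{soft}). The imaginary parts of $\tau_IH_I$ and $H_1$ must then cancel
against those of the functions $S$. We verify this now.

For the pair $(12)$ we have $K=q$, and the triangle splits into partial
fractions. The part without $\sigma-K^2$ is removed by the subtraction. The
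other part gives
\[
\frac1\pi\Im H_I=-\int_0^zd\sigma\,\Big(1-\frac\sigma z\Big)\frac{N_I}{\sigma},
\]
averaged over the direction of $k$ and with the factor $-2k\cdot r$ for $I=1$.
For the other two pairs the $S$-wave terms vanish with $\tau_I$. In their
$P$-wave terms $\Delta=\xi[\sigma-(1-\xi)yz]$, and the imaginary part of
$1/\Delta$ is a $\delta$-function in $\sigma$. The elementary integrations give
the following imaginary parts, divided by $\pi$:
\[
\begin{array}{c|ccccc}
L&H_0(12|3)&H_2(12|3)&H_1/D\ \mbox{(other pairs)}&S_a&S_b\\ \hline
&-z^2/9&-7z^2/36&5z^2/36&z^2/36&-z^3/36
\end{array}
\]
\[
\begin{array}{c|ccc}
T&H_1(12|3)&H_1(13|2)&S_T\\ \hline
&-v_1z^2/36&v_1z^2/36&0
\end{array}
\]
We insert them into (\ref{cr}) and (\ref{main}), with $\tau_0=2z$ and
$\tau_2=-z$. The three conditions become
\begin{align}
\A_L(12;3):&\qquad\frac13\Big(-\frac29-\frac7{36}\Big)+\frac5{36}
+\frac1{36}-\frac1{36}=0,\nonumber\\
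\A_L(23;1):&\qquad\frac12\cdot\frac7{36}-\frac12\cdot\frac5{36}-\frac1{36}=0,\\
\A_T(23;1):&\qquad\frac12\Big(-\frac1{36}+\frac1{36}\Big)+0=0 .\nonumber
\end{align}
All three are satisfied.

What is left of each relation in (\ref{soft}) is a single power of $z$. Its
coefficient fixes, respectively,
\begin{equation}
\alpha_3+\beta_4+\beta_5+\beta_6,\qquad\beta_6+\beta_7,\qquad
\alpha_4+\alpha_9+\alpha_{10}.
\label{three}
\end{equation}
The nine combinations (\ref{six}) and (\ref{three}) can be solved for
$\alpha_{1,2,3,5,6,9}$ and $\beta_{1,5,6}$. Of the seventeen constants in
(\ref{pol}), at most the eight $\alpha_{4,7,8,10}$ and $\beta_{2,3,4,7}$ are
therefore new. The scalar form factor contains only the last four.

\section{Results for the Structure Functions}

In the hadronic rest frame, let the pions move in the $xy$ plane with
$\vec p_3$ along the $x$ axis. Put $x_{1,2}=p^x_{1,2}-p_3^x$ and $x_3=p_1^y$.
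The structure functions of \cite{KM}, in the form listed in \cite{GS}, follow
from (\ref{ff}). Those which contain the scalar form factor, and the parity
violating one, are
\begin{align}
W_{SB}-iW_{SC}&=\frac{3C^2}{\sqrt z\,(1-z)}\,
\big[(x_1+x_2)G_+-3(x_1-x_2)G_-\big]\,\A_L^*,\nonumber\\
W_{SD}-iW_{SE}&=-\frac{18C^2}{\sqrt z\,(1-z)}\;x_3\,G_-\,\A_L^*,\label{W}\\
W_{SA}&=\frac{9C^2}{4z(1-z)^2}\,|\A_L|^2,\nonumber\\
W_E&=-12\,C^2x_3(x_1+x_2)\,\Im(G_+G_-^*).\nonumber
\end{align}
The same formulae hold for $\pi^-\pi^-\pi^+$, with $\A(12;3)$ replaced by
$-\A(23;1)-\A(13;2)$.

Eqn.~(\ref{main}) gives all structure functions through order $\zeta^2$. For
$W_{SA}$ and $W_{SB}$ this is next-to-next-to-leading order. At tree level
$G_-$ vanishes and all amplitudes are real. The four functions $W_{SC}$,
$W_{SD}$, $W_{SE}$ and $W_E$ therefore start at one loop, and (\ref{main})
supplies their first corrections.

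Three of them need no new constants. Let $F$ and $F'$ be any two of $G_+$,
$G_-$ and $\A_L$. The coefficient of $\zeta^2$ in $\Im(FF'^*)$ is
\begin{equation}
F'^{(0)}\,\Im F^{(2)}-F^{(0)}\,\Im F'^{(2)}+\Im\big(F^{(1)}F'^{(1)*}\big).
\end{equation}
The polynomials (\ref{pol}) are real and drop out of this expression. Thus
$W_E$, $W_{SC}$ and $W_{SE}$ are fixed through two loops, at every point of the
Dalitz plot, by $M_\pi$, $F_\pi$ and $\bar l_{1,2,3,4,6}$. The same is true of
the phase of $F_S$. Heavy states such as the $a_1$ or the $\pi(1300)$ affect
these quantities, to this order, only through the values of the $\bar l_i$.

\section{Conclusions}

We have extended the description of pion mass effects in $\tau\to3\pi\nu_\tau$,
begun at tree level in \cite{DFM} and taken to one loop in \cite{CFU,GS}, to
two loops. Eqn.~(\ref{main}) gives $F_1$, $F_2$ and $F_S$ for both charge
modes. All their non-analytic terms are determined, including those from
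three-pion rescattering. The interference structure functions $W_{SB}$ and
$W_{SD}$ depend on at most eight new constants, while $W_{SC}$, $W_{SE}$ and
$W_E$ depend on none.

The result holds in the isospin limit and in the range of the chiral expansion,
$\sqrt{Q^2}\lesssim0.6$~GeV. This is the region in which \cite{DFM} found the
mass effects in the three-pion mode to be large. The modes with kaons lie above
it and are not treated. We have not expressed the polynomial through the
couplings of the $O(p^6)$ Lagrangian, and we have not evaluated the integrals
numerically. With such an evaluation, a measurement of $W_E$ near threshold
would test the two-loop current without a fit, and the azimuthal asymmetries
would constrain the new constants.

\begin{thebibliography}{99}
\bibitem{DFM} R.~Decker, M.~Finkemeier and E.~Mirkes, hep-ph/9310270.
\bibitem{KM} J.~H.~K\"uhn and E.~Mirkes, Z.\ Phys.\ C56 (1992) 661;
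erratum C67 (1995) 364.
\bibitem{SFK} J.~Stern, N.~H.~Fuchs and M.~Knecht, hep-ph/9310299.
\bibitem{GL} J.~Gasser and H.~Leutwyler, Ann.\ Phys.\ 158 (1984) 142.
\bibitem{CFU} G.~Colangelo, M.~Finkemeier and R.~Urech, Phys.\ Rev.\ D54
(1996) 4403, hep-ph/9604279.
\bibitem{GS} L.~Girlanda and J.~Stern, Nucl.\ Phys.\ B575 (2000) 285,
hep-ph/9906489.
\bibitem{res} D.~G\'omez Dumm, A.~Pich and J.~Portol\'es, hep-ph/0312183;
J.~J.~Sanz-Cillero and O.~Shekhovtsova, arXiv:1707.01137.
\bibitem{KMSF} M.~Knecht, B.~Moussallam, J.~Stern and N.~H.~Fuchs, Nucl.\
Phys.\ B457 (1995) 513.
\bibitem{BCEGS} J.~Bijnens, G.~Colangelo, G.~Ecker, J.~Gasser and
M.~E.~Sainio, Phys.\ Lett.\ B374 (1996) 210; Nucl.\ Phys.\ B508 (1997) 263.
\bibitem{FF} J.~Gasser and U.-G.~Mei\ss ner, Nucl.\ Phys.\ B357 (1991) 90;
J.~Bijnens, G.~Colangelo and P.~Talavera, JHEP 05 (1998) 014.
\bibitem{BG} J.~Bijnens and K.~Ghorbani, arXiv:0709.0230.
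\bibitem{Kl4} G.~Amor\'os, J.~Bijnens and P.~Talavera, Nucl.\ Phys.\ B585
(2000) 293; V.~Bernard, S.~Descotes-Genon and M.~Knecht, arXiv:1305.3843;
G.~Colangelo, E.~Passemar and P.~Stoffer, arXiv:1501.05627.
\bibitem{KKNZ} K.~Kampf, M.~Knecht, J.~Novotn\'y and M.~Zdr\'ahal,
arXiv:1911.11762.
\bibitem{SSF} J.~Stern, H.~Sazdjian and N.~H.~Fuchs, Phys.\ Rev.\ D47 (1993)
3814.
\bibitem{GaSa} J.~Gasser and M.~E.~Sainio, Eur.\ Phys.\ J.\ C6 (1999) 297.
\end{thebibliography}

\end{document}
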